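\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ul}{\underline}
\newcommand{\wdw}{\wedge\dots\wedge}

\title[Filtering bases: a short proof]{A short proof of the theorem on filtering bases for nilpotent subalgebras of Witt and $\widetilde{sl}_2$ Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weinstein's theorem on filtering bases in the standard complexes of the Lie algebras $L_k$ and $\mathcal L_k$, $k\ge1$. After division by the Vandermonde determinant, the required relations follow from commutativity and one cubic identity. A Durfee rectangle count then gives linear independence. The two series of algebras are treated together, without induction on $k$.
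\end{abstract}

\maketitle

The Witt algebra and the loop algebra $\widetilde{sl}_2=sl_2\otimes\mathbb Q[x,x^{-1}]$ both have a basis $e_i$, $i\in\mathbb Z$, in which
\[
[e_a,e_b]=\mu(b-a)\,e_{a+b}.
\]
For the Witt algebra $\mu(z)=z$. For $\widetilde{sl}_2$ the number $\mu(z)\in\{-1,0,1\}$ is the residue of $z$ modulo $3$. Fix $k\ge1$. The vectors $e_i$ with $i\ge k$ span a subalgebra, called $L_k$ in the first case and $\mathcal L_k$ in the second. The symbol $L(k)$ stands for either of them.

The cohomology of $L(k)$ with trivial coefficients satisfies
\begin{equation}\label{betti}
\dim H^q\big(L(k)\big)=\binom{q+k-1}{k-1}+\binom{q+k-2}{k-1}\qquad(q\ge1).
\end{equation}
For $L_k$ this is Goncharova's theorem \cite{G}. Weinstein \cite{W85,W93,W} deduced it from a finer statement, the \emph{theorem on filtering bases}. That theorem provides a basis of the whole standard complex made of products of the cochains $e_i$ and their coboundaries, and says that every other such product has a triangular expansion in this basis. Our purpose is to simplify its proof.

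We compare our argument with the one in \cite{W}; a journal version of that article is \cite{W10}. The proof in \cite{W} starts from twelve identities, five for $L_k$ and seven for $\mathcal L_k$. They are read as linear systems, whose nondegeneracy has to be checked case by case. Together with a lemma on the compatibility of the order with products, this gives the expansions for $k=1$, and an induction on $k$ gives them in general. Linear independence requires a second induction on $k$ and a bijective proof of Sylvester's identity.

We keep the plan of \cite{W}: first span, then count. The twelve identities and the linear systems are replaced by one identity in a commutative ring (Lemma \ref{cubic}). For the Witt algebra it says only that
\[
2\,U'\cdot U^2=U\cdot(U^2)'
\]
for a power series $U$. The first induction on $k$ is replaced by Cramer's rule, applied to the same identity, and the second by a direct count valid for every $k$. The compatibility lemma is not needed.

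Several tools come from earlier work. Gelfand, Feigin and Fuchs \cite{GFF} wrote the chains of $L_k$ as the Vandermonde determinant times a symmetric polynomial. Weinstein \cite[\S7]{W} included $\mathcal L_k$ in this description by means of a cube root of unity, in order to study stable cycles. The description of the dual of symmetric polynomials by commuting series is familiar from Feigin and Stoyanovsky \cite{FS}. Kasatani, Miwa, Sergeev and Veselov \cite{KMSV} applied it to the closely related problem of polynomials vanishing on double diagonals. Lemma \ref{leading} is a variant of the raising operator formula for Schur functions \cite[I.3]{M}, and Lemma \ref{durfee} uses the classical method of Durfee rectangles \cite{A}. The new point is the use of Lemma \ref{cubic} for all the reductions, particularly in Lemma \ref{main}. The only results we quote without proof are the standard generating functions for partitions recalled in Section \ref{s5}.

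Section \ref{s1} states the theorem. Section \ref{s2} recalls why it implies \eqref{betti} and is not used afterwards. The proof is given in Sections \ref{s3}--\ref{s5}.

\section{Statement of the theorem on filtering bases}\label{s1}

We use the terminology of \cite{W} and omit $k$ from the notation. The standard cochain complex of $L(k)$ is the exterior algebra $C$ over $\mathbb Q$ on generators $e_k,e_{k+1},\dots$. Its differential $\delta$ is the odd derivation with
\begin{equation}\label{f}
f_i:=\delta(e_i)=\sum_{a+b=i,\ k\le a<b}\mu(b-a)\,e_a\wedge e_b.
\end{equation}
We set $e_i=f_i=0$ for $i<k$. For $I=(i_1,\dots,i_m)$ the cochain $e_I=e_{i_1}\wdw e_{i_m}$ has \emph{dimension} $m$ and \emph{degree} $i_1+\dots+i_m$. The cochains of degree $n$ form a finite-dimensional space $C_{(n)}$.

\begin{definition}
A \emph{$k$-partition} is a sequence of integers $I=(i_1,\dots,i_q)$ with $k\le i_1\le\dots\le i_q$. A \emph{distinguished $k$-partition} is a pair $(I;J)$, where $J$ is a submultiset of $I$ and $I\setminus J$ has no repeated parts. We underline the parts in $J$ and call the others \emph{ordinary}. The \emph{height} $h$ of $(I;J)$ is the number of underlined parts, its \emph{dimension} is $q+h$, and its \emph{degree} is $i_1+\dots+i_q$.

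The \emph{$\tau$-monomial} $e_{(I;J)}$ is obtained from $e_{i_1}\wdw e_{i_q}$ by writing $f_{i_a}$ in place of $e_{i_a}$ for each underlined part.
\end{definition}

\begin{definition}
On distinguished $k$-partitions of a given degree and dimension, let $\lhd$ be the smallest transitive relation such that $(I';J')\lhd(I;J)$ in each of these cases:
\begin{enumerate}
\item[(O1)] $I'=I$, and $J'$ lexicographically precedes $J$;
\item[(O2)] $I'\ne I$ have equally many parts, and $i'_1+\dots+i'_a\le i_1+\dots+i_a$ for all $a$;
\item[(O3)] $(I';J')$ arises from $(I;J)$ by replacing two ordinary parts $i,j$ with $\ul{i+j}$.
\end{enumerate}
\end{definition}

Steps (O2) and (O3) strictly decrease the number
\[
\rho(I)=\sum_{a<q}(i_1+\dots+i_a)=\sum_{a<b}\min(i_a,i_b).
\]
Hence $\lhd$ is a strict partial order. No step decreases the height.

\begin{definition}
A $k$-partition $I$ is \emph{nonsingular} if $i_{a+1}-i_a\ge3$ for all $a$. Put
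\[
\epsilon=0\ \text{ if } i_1=k,\qquad \epsilon=1\ \text{ if } i_1>k.
\]
A nonsingular $I$ is \emph{main} if it is empty or $i_q<2k+3(q-1)+\epsilon$.

For a nonsingular $I$ let $I_0$ be its longest main initial segment. Cut the rest of $I$ into maximal progressions $I_1,\dots,I_s$ with difference $3$. Their first terms are the \emph{leading parts} of $I$. A pair $(I;J)$ is \emph{nonsingular} if $I$ is nonsingular and $J$ consists of leading parts; otherwise it is \emph{singular}. The \emph{$\xi$-monomial} of a nonsingular pair is
\[
\xi_{(I;J)}=e_{I_0}\wedge\xi_1\wdw\xi_s,
\]
where $\xi_b=\delta(e_{I_b})$ if the first term of $I_b$ lies in $J$, and $\xi_b=e_{I_b}$ otherwise.
\end{definition}

For a nonsingular $I$ the numbers $i_a-3(a-1)$ do not decrease. So $i_a$ lies in $I_0$ exactly when $i_a<2k+3(a-1)+\epsilon$, and the gap between $I_0$ and $I_1$ is at least $4$. Therefore $(I;J)$ is nonsingular if and only if
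\begin{enumerate}
\item[(N1)] $i_{a+1}-i_a\ge3$ for all $a$, and $i_{a+1}-i_a\ge4$ when $i_{a+1}$ is underlined;
\item[(N2)] $i_a\ge2k+3(a-1)+\epsilon$ for every underlined $i_a$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{thm}
Let $k\ge1$, and let $L(k)$ be $L_k$ or $\mathcal L_k$.
\begin{enumerate}
\item[\rm(1)] Every $\tau$-monomial has expansions
\[
e_{(I;J)}=\sum\alpha_{(I';J')}\,e_{(I';J')}=\sum\beta_{(I';J')}\,\xi_{(I';J')},
\]
where both sums run over nonsingular $(I';J')\unlhd(I;J)$.
\item[\rm(2)] The $\tau$-monomials of the nonsingular pairs of degree $n$ form a basis of $C_{(n)}$.
\item[\rm(3)] The $\xi$-monomials of degree $n$ form a basis of $C_{(n)}$.
\end{enumerate}
\end{theorem}

\section{Application: cohomology of $L(k)$}\label{s2}

The following deduction is that of \cite[\S2]{W}, with a change of basis in place of the spectral sequence.

\begin{corollary}
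The dimension of $H^q(L(k))$ is the number of main $k$-partitions with $q$ parts. In particular, \eqref{betti} holds.
\end{corollary}

\begin{proof}
Call a nonsingular pair $(I;J)$ \emph{open} if $I$ is not main and its smallest leading part $l$ is not in $J$. For such a pair
\[
\delta\xi_{(I;J)}=\sum_j\pm\,\xi_{(I;J\cup j)}+\delta(e_{I_0})\wedge\xi_1\wdw\xi_s,
\]
where $j$ runs over the leading parts outside $J$. The pairs $(I;J\cup j)$ with $j\ne l$ are open. The last summand is a combination of monomials $e_{(I;J'')}$ in which $J''$ meets $I_0$. Such a $J''$ precedes every set of leading parts of the same size. So by Theorem \ref{thm}(1) this summand involves only $\xi_{(I';J')}$ with $\rho(I')<\rho(I)$.

We may therefore replace each $\xi_{(I;J\cup l)}$ by $\delta\xi_{(I;J)}$ and still have a basis. The open $\xi$-monomials and their coboundaries span an acyclic subcomplex $A$, and the $e_I$ with $I$ main form a basis of $C/A$. Again by Theorem \ref{thm}(1), a coboundary involves only $\xi$-monomials of positive height. Thus $A$ lies in the span of the $\xi$-monomials with $I$ not main, and equals it by dimension. This gives $\delta C\subset A$, whence $H^*(L(k))\cong C/A$.

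Finally, $I$ is main exactly when the nondecreasing sequence $i_a-k-3(a-1)$ either lies in $[1,k]$, or starts with $0$ and lies in $[0,k-1]$. These cases give the two terms of \eqref{betti}.
\end{proof}

\section{$\tau$-monomials: commutative description}\label{s3}

Theorem \ref{thm} concerns spans and linear independence of rational vectors, so we may extend the scalars to $\mathbb C$. Let $\zeta=1$ for $L_k$, and let $\zeta$ be a primitive cube root of unity for $\mathcal L_k$. In both cases the polynomial $(x_1^ax_2^b-x_1^bx_2^a)/(x_2-x_1)$ takes the value $\mu(b-a)z^{a+b-1}$ at $(x_1,x_2)=(\zeta^{-1}z,\zeta z)$. With $E(x)=\sum e_ix^i$, formula \eqref{f} becomes
\begin{equation}\label{F}
\sum_i f_iz^i=z\cdot\frac{E(x_1)\wedge E(x_2)}{x_2-x_1}\bigg|_{x_1=\zeta^{-1}z,\ x_2=\zeta z}.
\end{equation}

Let $S=\mathbb C[u_0,u_1,\dots]$ be a commutative polynomial ring. Define $g_d\in S$ by
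\[
U(z)=\sum_{a\ge0}u_az^a,\qquad U(\zeta^{-1}z)\,U(\zeta z)=\sum_{d\ge0}g_dz^d,
\]
and set $u_a=g_a=0$ for $a<0$. The series $E(x_1)\wdw E(x_m)$ is antisymmetric and divisible by $(x_1\cdots x_m)^k$. So it is the product of this monomial, the Vandermonde determinant, and a symmetric series. In other words, there is a linear map $\Phi:S\to C$ such that, for all $m$,
\begin{equation}\label{Phi}
E(x_1)\wdw E(x_m)=(x_1\cdots x_m)^k\prod_{r<s}(x_s-x_r)\cdot\Phi\big(U(x_1)\cdots U(x_m)\big).
\end{equation}

\begin{definition}
A \emph{word} is a sequence of integers $w=(i_1,\dots,i_q)$, not necessarily ordered, with some entries underlined. We define $e_w\in C$ by the same rule as a $\tau$-monomial. Let $t_a$ be $k$ plus the number of entries to the left of $i_a$, the underlined ones being counted twice. Put
\[
[w]=\Phi(v_1\cdots v_q),\qquad
v_a=\begin{cases}
u_{i_a-t_a}&\text{if $i_a$ is ordinary},\\
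g_{i_a-2t_a-1}&\text{if $i_a$ is underlined}.
\end{cases}
\]
For words of equal length, height and sum, write $w'<w$ if $i'_1+\dots+i'_a\le i_1+\dots+i_a$ for all $a$, with at least one strict inequality. Let $C_{<w}$ be the span of all $e_{w'}$ with $w'<w$. This space does not change if the underlines of $w$ are moved.
\end{definition}

\begin{lemma}\label{leading}
For every word, $[w]\equiv e_w\pmod{C_{<w}}$. In particular, $[w']\in C_{<w}$ whenever $w'<w$.
\end{lemma}

\begin{proof}
Let $w$ have length $q$ and height $h$, and take $m=q+h$ in \eqref{Phi}. Split the variables into $q$ consecutive groups. The $a$-th group has two variables if $i_a$ is underlined, and one otherwise. If it has one, rename that variable $z_a$. If it consists of $x_r,x_{r+1}$, divide \eqref{Phi} by $x_{r+1}-x_r$, substitute $x_r=\zeta^{-1}z_a$, $x_{r+1}=\zeta z_a$, and multiply by $z_a$.

Write each of the remaining differences as $x_s(1-x_r/x_s)$. The monomial factor then contains each variable of the $a$-th group to the power $t_a$. Using \eqref{F} we get
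\[
\sum_{w'}e_{w'}z^{w'}=R\cdot\sum_{w'}[w']\,z^{w'}.
\]
Here $w'$ runs over the words of length $q$ underlined in the same positions as $w$, and $R$ is a polynomial in the ratios $z_a/z_b$, $a<b$, with constant term $1$. Comparing the coefficients of $z^w$ shows that $e_w-[w]$ is a combination of the $[w']$ with $w'<w$.

If a word has a negative entry, both of its cochains vanish. Only finitely many other words have the given length and sum, so the lemma follows by induction on $<$.
\end{proof}

\begin{lemma}\label{cubic}
Let $\kappa(a,d)=2a-d$ if $\zeta^{a+d}=1$, and $\kappa(a,d)=1$ otherwise. Then for every integer $N$
\[
\sum_{a+d=N}\kappa(a,d)\,u_ag_d=0.
\]
\end{lemma}

\begin{proof}
The left side is $\sum_{a+b+c=N}\kappa(a,b+c)\,T(a,b,c)$, where $T(a,b,c)=\zeta^{c-b}u_au_bu_c$. Since $\zeta^3=1$, we have $T(b,c,a)=\zeta^NT(a,b,c)$. If $\zeta^N\ne1$, this gives $\sum T=0$. If $\zeta^N=1$, it gives $\sum aT=\sum bT=\sum cT$, so $\sum(2a-b-c)T=0$.
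\end{proof}

\section{Reduction of singular $\tau$-monomials}\label{s4}

Throughout this section $w$ is a distinguished $k$-partition $(I;J)$ written as a nondecreasing word, and $\equiv$ means congruence modulo $C_{<w}$. Sorting a word does not increase its partial sums, and $e_{w'}=0$ if $w'$ has a repeated ordinary entry or an entry less than $k$. So (O2) shows that
\begin{equation}\label{lower}
C_{<w}\subset\operatorname{span}\{\,e_{(I';J')}:(I';J')\lhd(I;J)\,\}.
\end{equation}

\begin{lemma}\label{pair}
Let $i\le j$ be adjacent entries of $w$, at least one of them underlined.
\begin{enumerate}
\item[\rm(1)] If $j-i\le2$, or if $j-i=3$ and both are underlined, then $e_w\equiv0$.
\item[\rm(2)] If the entries are $(i,\ul{i+3})$, then $e_w\equiv-\gamma\,e_{w^*}$ with $\gamma>0$, where $w^*$ has $(\ul i,i+3)$ in their place.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{leading} we may work with brackets. We display only the two entries in question, the others being fixed. Let $t$ be the value of $t_a$ at the first of them. The pairs $(i,\ul j)$, $(\ul i,j)$, $(\ul i,\ul j)$ contribute to $v_1\cdots v_q$ the factors
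\[
u_{i-t}\,g_{j-2t-3},\qquad g_{i-2t-1}\,u_{j-t-2},\qquad g_{i-2t-1}\,g_{j-2t-5}.
\]
As $S$ is commutative, for all integers $i,j$ we have
\begin{equation}\label{swap}
[i,\ul j]=[\ul{j-2},i+2],\qquad
[\ul i,j]=[j-2,\ul{i+2}],\qquad
[\ul i,\ul j]=[\ul{j-4},\ul{i+4}].
\end{equation}
A bracket with the same sum and height as $w$ lies in $C_{<w}$ if its first displayed entry is less than $i$. So \eqref{swap} settles the case of two underlines, and the case of one underline with $j-i\le1$.

For the remaining cases take Lemma \ref{cubic} with $N=i+j-3t-3$, multiply by the other factors $v_a$, and apply $\Phi$:
\[
\sum_{s\in\mathbb Z}\kappa_s\,[i+s,\ul{j-s}]=0,\qquad
\kappa_s=\begin{cases}2i-j+3+3s&\text{if }\zeta^{i+j}=1,\\ 1&\text{otherwise.}\end{cases}
\]
The terms with $s<0$ lie in $C_{<w}$. By \eqref{swap}, so do those with $s>j-i-2$. Moreover $\kappa_0,\kappa_1>0$, because $j\le i+3$ and $i\ge1$.

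For $j=i+2$ only $s=0$ remains, and we get $[\ul i,i+2]=[i,\ul{i+2}]\equiv0$. For $j=i+3$ the terms $s=0,1$ remain, and we get $\kappa_0[i,\ul{i+3}]+\kappa_1[\ul i,i+3]\equiv0$.
\end{proof}

\begin{lemma}\label{main}
If $I$ is nonsingular and some part of $I_0$ is underlined, then $e_w\equiv0$.
\end{lemma}

\begin{proof}
Let $i_{r+1}$ be the first underlined part. It lies in $I_0$, so $i_{r+1}<2k+3r+\epsilon$. The product $v_1\cdots v_q$ begins with $u_{\lambda_1}\cdots u_{\lambda_r}g_d$, where
\[
\lambda_a=i_a-k-(a-1)\ge2(a-1)+\epsilon,\qquad d=i_{r+1}-2(k+r)-1<r-1+\epsilon.
\]
If $d<0$, then $[w]=0$ and we are done. Otherwise at least $r-1+\epsilon\ge d+1$ of the strictly increasing numbers $\lambda_a$ are positive. Denote the last $d+1$ of them by $\nu_0<\dots<\nu_d$. Then $\nu_j>j$, and so $\kappa(\nu_j,j)\ne0$.

For $c\ge0$ let $M_c\in S^{d+1}$ be the column with entries
\[
\kappa(\nu_j+j-c,\,c)\;u_{\nu_j+j-c},\qquad j=0,\dots,d.
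\]
Lemma \ref{cubic}, taken for $N=\nu_j+j$, says that $\sum_{c\ge0}g_cM_c=0$. We eliminate $g_0,\dots,g_{d-1}$ by Cramer's rule:
\begin{equation}\label{cramer}
\sum_{c\ge d}\det(M_0,\dots,M_{d-1},M_c)\,g_c=0.
\end{equation}

Expand the determinants, multiply by the other factors $v_a$, and apply $\Phi$. The terms are indexed by $c\ge d$ and by the permutations $(c_0,\dots,c_d)$ of $(0,\dots,d-1,c)$. Each term is a multiple of $[w']$, where $w'$ arises from $w$ by adding
\[
0-c_0,\quad 1-c_1,\quad\dots,\quad d-c_d,\quad c-d
\]
to the $d+2$ consecutive entries ending with $i_{r+1}$. These increments have sum zero. The $c_j$ are distinct nonnegative integers, so $c_0+\dots+c_j\ge0+1+\dots+j$ for every $j$. Thus $w'<w$ unless $c_j=j$ for all $j$. Only that term survives modulo $C_{<w}$, and we obtain $\prod_j\kappa(\nu_j,j)\cdot[w]\equiv0$. Lemma \ref{leading} now gives $e_w\equiv0$.
\end{proof}

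\begin{proof}[Proof of Theorem \ref{thm}(1)]
Let $(I;J)$ be singular. We claim that $e_w$ is a combination of $\tau$-monomials that are smaller for $\lhd$. By \eqref{lower} we may work modulo $C_{<w}$. There are three cases.
\begin{itemize}
\item (N1) fails at two ordinary entries $i,j$. Then $j-i\in\{1,2\}$, so $\mu(j-i)\ne0$. All terms of $f_{i+j}$ other than $\mu(j-i)\,e_i\wedge e_j$ are multiples of $e_{i-s}\wedge e_{j+s}$ with $s>0$. Hence $\mu(j-i)\,e_w$ is congruent to the $\tau$-monomial with $\ul{i+j}$ in place of $i,j$, which is smaller by (O3).
\item (N1) fails at a pair with an underline. Then Lemma \ref{pair} applies. In its second case $e_{w^*}$ is either zero or a $\tau$-monomial that is smaller by (O1).
\item (N1) holds and (N2) fails. Then Lemma \ref{main} applies.
\end{itemize}
The first expansion follows from the claim by induction on the finite poset.

Now let $(I;J)$ be nonsingular, and expand $\xi_{(I;J)}$ by the Leibniz rule. In each term the underlines of $w$ have been moved to the right inside their progressions $I_b$, by $s$ steps in total, and the sign of the term is $(-1)^s$. By Lemma \ref{pair}(2), each step back contributes a negative factor. So every term is congruent to a positive multiple of $e_w$, and $\xi_{(I;J)}\equiv c\,e_{(I;J)}$ with $c>0$.

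By \eqref{lower} and the first expansion, $\xi_{(I;J)}-c\,e_{(I;J)}$ is a combination of smaller nonsingular $\tau$-monomials. Inverting this triangular system gives the second expansion.
\end{proof}

\section{Linear independence of nonsingular monomials}\label{s5}

The usual basis vectors $e_I$ of $C$ are $\tau$-monomials. By Theorem \ref{thm}(1), each of the two families in (2) and (3) therefore spans $C_{(n)}$. It remains to count the nonsingular pairs of each degree and each dimension $m\ge1$.

Put $(x)_r=(1-x)\cdots(1-x^r)$, with $(x)_0=1$ and $1/(x)_{-1}=0$. Monotone sequences of $r$ nonnegative integers, counted by their sum, have the generating function $1/(x)_r$. For strictly monotone sequences it is $x^{\binom r2}/(x)_r$. For monotone sequences with entries at most $p$ it is $(x)_{p+r}/\big((x)_p(x)_r\big)$; see \cite[Theorem 3.1]{A}. In particular, the $m$-dimensional basis vectors $e_I$, counted by degree, have the generating function
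\begin{equation}\label{dim}
x^{km+\binom m2}\big/(x)_m.
\end{equation}
For $p,h\ge0$ with $p+2h=m$, write $q=p+h$ and
\[
A_{p,h}=\frac{x^{qp}}{(x)_p\,(x)_h}+\frac{x^{q(p-1)}}{(x)_{p-1}\,(x)_h}.
\]

\begin{lemma}\label{count}
The nonsingular pairs with $p$ ordinary and $h$ underlined parts have the generating function $x^{km+\binom m2}A_{p,h}$.
\end{lemma}

\begin{proof}
Put $y_a=i_a-k-3(a-1)$; this lowers the degree by $kq+3\binom q2$. Condition (N1) says that $0\le y_1\le\dots\le y_q$ and that only the first occurrence of a value can be underlined. Such a sequence amounts to a multiset of $p$ ordinary values together with a set of $h$ underlined values.

Condition (N2) leaves two possibilities. Either all ordinary values are positive and all underlined ones exceed $k$, or some ordinary value is $0$ and all underlined ones are at least $k$. The generating function is therefore
\[
x^{kq+3\binom q2}\cdot\frac{x^{kh+\binom h2}}{(x)_h}\left(\frac{x^{p+h}}{(x)_p}+\frac1{(x)_{p-1}}\right).
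\]
Since $m=q+h$ and $3\binom q2+\binom h2=\binom m2+q(p-1)$, this is the stated expression.
\end{proof}

\begin{lemma}\label{durfee}
For $m\ge1$ we have $\sum_{p+2h=m}A_{p,h}=1/(x)_m$.
\end{lemma}

\begin{proof}
The right side counts the sequences $\pi_1\ge\dots\ge\pi_m\ge0$. Let $q$ be the largest index with $\pi_q\ge2q-m-1$. The index $\lceil m/2\rceil$ has this property, so $p=2q-m$ and $h=m-q$ are nonnegative. The sequences with a given $q$ are exactly those in which $\pi_q\ge p-1$ and the last $h$ entries are at most $p$.

Split them according to whether $\pi_q\ge p$ or $\pi_q=p-1$. Counting the first $q$ and the last $h$ entries separately gives
\[
\frac{x^{qp}}{(x)_q}\cdot\frac{(x)_q}{(x)_p\,(x)_h}
+\frac{x^{q(p-1)}}{(x)_{q-1}}\cdot\frac{(x)_{q-1}}{(x)_{p-1}\,(x)_h}=A_{p,h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(2),(3)]
By Lemmas \ref{count} and \ref{durfee}, the nonsingular pairs of dimension $m$ have the generating function \eqref{dim}. So the number of nonsingular pairs of degree $n$ is $\dim C_{(n)}$. Both spanning families are indexed by these pairs, and hence both are bases.
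\end{proof}

\begin{remark}
The part $A_{m,0}+A_{m-2,1}$ of the sum in Lemma \ref{durfee} appears in \cite{KMSV}. It is the Hilbert series of the symmetric polynomials in $m\ge4$ variables that vanish when $x_1=x_2$ and $x_3=x_4$.
\end{remark}

\end{document}
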